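\documentclass[a4paper,10pt]{amsart}
\usepackage[top=0.8in,bottom=0.8in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\MM}{\mathfrak{M}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Relative orientability for gauge theories]{Relative orientability for gauge theories on Fano manifolds and Calabi-Yau degenerations}
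\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the relative orientability problem of Cao and Leung. The restriction of perfect complexes to an anti-canonical divisor has a relative orientation on every even dimensional Fano manifold, and on every projective manifold of dimension $4k+2$. In each dimension $4k$ we give a projective moduli space of stable sheaves which has none. We also construct orientations over the expanded pairs and expanded degenerations that occur in the gluing formula of $DT_4$ theory.
\end{abstract}
\maketitle

\section{Introduction}
When a closed 4-manifold is cut along a 3-manifold, its Donaldson invariants become pairings of classes in Floer homology. In the complex version of this picture, which goes back to Donaldson and Thomas \cite{dt}, a Calabi-Yau 4-fold degenerates into two 4-folds meeting along a common anti-canonical divisor. Its $DT_4$ invariants \cite{bj,ot} should then be pairings of classes in the $DT_3$ cohomology \cite{bbdjs} of that divisor \cite{cl2}. Each term of such a formula depends on an orientation.

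For a single Calabi-Yau manifold much is known. In odd dimensions one needs a square root of the determinant line bundle. It exists by Nekrasov and Okounkov \cite{no}, and its compatibility with direct sums on 3-folds is treated by Joyce and Upmeier \cite{ju1}. In dimension $4k$, Cao and Leung \cite{cl} proved orientability when $H_{odd}(X,\Z)=0$. For 4-folds, Joyce and Upmeier \cite{ju2}, correcting \cite{cgj}, proved it when
\begin{equation}\tag{$*$}
\textstyle\int_X a\cup Sq^2a=0\in\Z_2\quad\text{for all }a\in H^3(X,\Z).
\end{equation}
Bojko \cite{bojko} and Karpov \cite{karpov} treated compactly supported complexes on open 4-folds.

Two further orientations enter a gluing formula. The first is the relative orientation of \cite[Definition 4.4]{cl}. Let $X$ be a projective manifold of even dimension $n$, let $Y$ be an anti-canonical divisor, and let
\[ r:\MM_X\rightarrow\MM_Y \]
be the restriction morphism between the moduli stacks of perfect complexes. Serre duality gives an isomorphism $\alpha:\LL_X^{\otimes2}\cong r^*\LL_Y$ of determinant line bundles. A \emph{relative orientation} is a square root $R$ of $\LL_Y$ together with an isomorphism $\LL_X\cong r^*R$ whose square is $\alpha$. We then say that $R$ \emph{orients} $r$. Cao and Leung proved the resulting identity of first Chern classes for $SU(N)$ bundles of large rank when $H_*(X,\Z)$ is torsion-free, and proved existence on moduli spaces with $H^1(-,\Z_2)=0$. The second is an orientation of the moduli stack of Li and Wu \cite{lw} for the whole degenerating family. Cao, Zhao and Zhou \cite{czz} constructed both kinds of orientation for local Calabi-Yau 4-folds and left the general case open.

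Our results address both problems, with no condition on ranks, Chern classes or stability.

\begin{theorem}[Theorem \ref{even}, Corollary \ref{pairs}]\label{A}
Let $X$ be a projective manifold of even dimension $n$ and $Y$ an anti-canonical divisor, possibly singular or non-reduced. Assume one of the following:
\begin{enumerate}
\item $X$ is Fano, or more generally $H^j(X,Y;\Z_2)=0$ for all odd $j<n$;
\item $n\equiv2 \pmod 4$;
\item $n=4$, and $\int_Xa\cup Sq^2a=0$ for all $a\in H^3(X,\Z)$ with $a|_Y\in2H^3(Y,\Z)$.
\end{enumerate}
Then $r:\MM_X\to\MM_Y$ has a relative orientation whose square root is compatible with direct sums. If $Y$ is smooth, the same square root orients the restriction morphism from the stack of perfect complexes on all expanded pairs of $(X,Y)$.
\end{theorem}

In particular, the relative $DT_4$ virtual cycles constructed over $\Z_2$ in \cite{cl2} are defined over $\Z$ on every Fano 4-fold.

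\begin{theorem}[Corollary \ref{family}, Proposition \ref{common}]\label{B}
Consider a projective Calabi-Yau simple degeneration of an even dimensional manifold $X$ to $X_+\cup_DX_-$. Assume that $H_{odd}(X,\Z)=0$, or that $\dim X\equiv2\pmod4$, or that $X$ is a 4-fold satisfying $(*)$. Then the stack of perfect complexes on all expansions of $X_+\cup_DX_-$ is orientable. Hence so is each Li-Wu Hilbert stack of the family over a small disc.

If $H_{odd}(X,\Z)=0$, one square root on $\MM_D$ orients the restriction morphisms of both $(X_+,D)$ and $(X_-,D)$, including their expansions.
\end{theorem}

Some hypothesis in Theorem \ref{A} is necessary, even in the original setting of \cite{cl}.

\begin{theorem}[Theorem \ref{counter}]\label{C}
For each $k\geq1$ there are a projective $4k$-fold, a smooth connected anti-canonical divisor in it, and a restriction morphism between projective moduli spaces of stable sheaves which has no relative orientation.
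\end{theorem}

These results come from one formula. A loop $\gamma$ of complexes on $X$ has a class $\kappa\gamma$ in the topological $K$-group $K^{-1}(X)$. This group carries an Euler form $\chi_X$, whose skew-symmetrization is the pull-back of $\chi_Y$. Each quadratic refinement $q$ of $\chi_Y$ determines a square root $R_q$ of $\LL_Y$. We show in Theorem \ref{formula} that the obstruction for $R_q$ to orient $r$ along $\gamma$ is
\[ q(\kappa\gamma|_Y)+\chi_X(\kappa\gamma,\kappa\gamma)\in\Z_2 . \]
Thus $\chi_X$ behaves like the Seifert form of a knot. The formula also gives a necessary and sufficient condition for any given moduli space. To reach degenerations, we place two complexes that live on different expansions on a common one. The space of such choices is acyclic once its parameters are taken real and non-negative.

The use of the determinant line bundle on the square of a moduli space is an idea of Maulik, Nekrasov and Okounkov \cite{no}, also used in \cite{cl}. Quadratic refinements on $K$-theory appear in Witten's work \cite{witten}. The proof of case (2) is a variant of the Rokhlin type congruences in \cite{zhang}. A non-orientable family on an open 4-fold, supported on a singular divisor over the symmetric square of $\C/\Z[i]$, is due to Karpov \cite{karpov}. Theorem \ref{C} uses a local model of the same kind. What it adds is a compactification by a smooth anti-canonical divisor and a projective component of stable sheaves.

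This paper concerns the existence of orientations. We do not prove the gluing formula itself, nor compute the locally constant sign relating a family orientation to a product of relative ones.

\medskip
\noindent\textbf{Content of the paper}: In section 2, we construct the square roots $R_q$. In section 3, we compute the obstruction and prove its vanishing in the three cases above. Section 4 treats expanded degenerations and pairs, and section 5 gives the counterexample. The appendix collects the standard facts that we use.

\section{Orientability for the anti-canonical divisor}
We work over $\C$. Throughout, $X$ is a projective manifold of even dimension $n$, and $Y$ is an effective divisor, possibly empty, with a fixed trivialization of $K_X(Y)$. The residue trivializes $\omega_Y$.

For $V=X$ or $Y$, let $\Theta_V$ be the line bundle on $\MM_V\times\MM_V$ with fibers $\det\RHom_V(E,F)$. Let $\LL_V$ be its restriction to the diagonal $\Delta$. (The inverse line bundle is used in \cite{cl}, which makes no difference.) We regard moduli stacks as topological spaces, as explained in \S\ref{stacks}. The exchange of two factors is always denoted by $\sigma$. For two square roots $R,R'$ of one line bundle, the local isomorphisms of square roots form a double cover, whose class in $H^1(-,\Z_2)$ we denote by $w(R,R')$.

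\subsection{Euler forms and Serre duality}
Put $\T=S^1\times S^1$ and $K^{-1}(V)=\ker(K(S^1\times V)\to K(V))$. Writing subscripts for the two pull-backs to $\T\times V$, we define
\[ \chi_V(x,y)=\int_{\T\times V}\ch(x_1^\vee\, y_2)\td(V),\qquad x,y\in K^{-1}(V). \]
For singular $Y$ we use its virtual tangent bundle and its fundamental cycle. By \S\ref{RR}, $\chi_V$ is integer valued, and for loops $\gamma,\delta$ in $\MM_V$ we have
\begin{equation}\label{deg}
\deg(\gamma\times\delta)^*\Theta_V=\chi_V(\kappa\gamma,\kappa\delta).
\end{equation}

\begin{lemma}\label{seifert}
The form $\chi_Y$ is alternating, and $\chi_X(x,y)-\chi_X(y,x)=\chi_Y(x|_Y,y|_Y)$.
\end{lemma}
\begin{proof}
The map $\sigma$ reverses the orientation of $\T$, and duality acts on $\ch_j$ by $(-1)^j$. Hence
\[ \chi_V(y,x)=(-1)^{\dim V}\int_{\T\times V}\ch(x_1^\vee y_2)\,e^{-c_1(V)}\td(V). \]
Now $\dim Y$ is odd and $c_1(Y)=0$, while $\td(Y)$ pushes forward to $(1-e^{-c_1(X)})\td(X)$.
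\end{proof}

A \emph{quadratic refinement} is a function $q:K^{-1}(Y)\to\Z_2$ with
\[ q(y+y')=q(y)+q(y')+\chi_Y(y,y'). \]
Since $\chi_Y$ is alternating, such functions exist and factor through $K^{-1}(Y)/2$.

Serre duality on the odd dimensional $Y$ gives $\tau:\sigma^*\Theta_Y\cong\Theta_Y$. Serre duality on $X$ and the triangle
\begin{equation}\label{triangle}
\RHom_X(E,F(-Y))\to\RHom_X(E,F)\to\RHom_Y(E|_Y,F|_Y)
\end{equation}
give an isomorphism
\[ \phi:\Theta_X\otimes\sigma^*\Theta_X\cong(r\times r)^*\Theta_Y . \]
Its restriction to the diagonal is the isomorphism $\alpha$ of \cite[Lemma 4.2]{cl}.

\begin{lemma}\label{serre}
Up to locally constant signs, $\tau\circ\sigma^*\tau$ is the identity, and $\phi$ carries the exchange of tensor factors to $\tau$. The same holds when $X$ is replaced by a flat projective family of Gorenstein $n$-folds $W$, containing $Y$ as a constant Cartier divisor, with $\omega_W(Y)$ trivialized and with constant residue.
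\end{lemma}
\begin{proof}
Each assertion compares two isomorphisms of line bundles. Their ratio is continuous, so it suffices to show that it is $\pm1$ at each point. The first assertion is then the graded symmetry of the Serre pairing.

The trace on $Y$ is the composite $H^{n-1}(\OO_Y)\to H^n(\OO_W(-Y))\to\C$, and the connecting map commutes with products up to sign. So the Serre pairings identify the long exact sequence of \eqref{triangle} for $(E,F)$ with the dual of that for $(F,E)$, up to the signs of the arrows. Taking determinants gives the second assertion.
\end{proof}

\subsection{Square roots from quadratic refinements}
Let $\Gamma\to\MM_Y$ be a map from a connected finite complex, and pull $\Theta_Y$ back to $\Gamma\times\Gamma$. On the diagonal $\tau$ is a function with constant square, so it is a constant. We rescale $\tau$ to make this constant $1$. Then $\tau\circ\sigma^*\tau=1$.

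\begin{definition}
A \emph{splitting} over $\Gamma$ is a topological line bundle $\Xi$ on $\Gamma\times\Gamma$ with an isomorphism $\Xi\otimes\sigma^*\Xi\cong\Theta_Y$ which carries the exchange of tensor factors to $\tau$.
\end{definition}

It is enough to check this condition up to a constant, since the constant must be $1$ on the diagonal. A splitting gives a square root $\Xi|_\Delta$ of $\LL_Y$ over $\Gamma$.

\begin{lemma}\label{split}
Splittings exist over every $\Gamma$. For two splittings over $\Gamma=S^1$,
\[ w(\Xi|_\Delta,\Xi'|_\Delta)\equiv\deg\Xi-\deg\Xi'\pmod2 . \]
\end{lemma}
\begin{proof}
With integer coefficients,
\[ H^2(\Gamma\times\Gamma)=H^2(\Gamma)\oplus\big(H^1(\Gamma)\otimes H^1(\Gamma)\big)\oplus H^2(\Gamma), \]
and $\sigma^*(a\otimes b)=-b\otimes a$ on the middle term. So the middle part of the invariant class $c_1(\Theta_Y)$ is a skew-symmetric integer matrix, and $c_1(\Theta_Y)=\xi+\sigma^*\xi$ for some $\xi$. Take $\Xi$ with $c_1(\Xi)=\xi$ and any isomorphism $\psi:\Xi\otimes\sigma^*\Xi\cong\Theta_Y$.

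The failure of $\psi$ to be a splitting is a function $f:\Gamma\times\Gamma\to\C^*$ with $f\cdot\sigma^*f=1$ and $f|_\Delta=1$. Replacing $\psi$ by $g\psi$ multiplies $f$ by $\sigma^*g/g$. The class of $f$ in $H^1(\Gamma)\oplus H^1(\Gamma)$ has the form $(a,-a)$, so a function $g$ of the first variable makes it zero. Then $f=e^h$ with $h|_\Delta=0$ and $\sigma^*h=-h$, and $g=e^{h/2}$ makes $f=1$.

The last statement is Lemma \ref{real} for the line bundle $\Xi\otimes\Xi'^{-1}$.
\end{proof}

\begin{theorem}\label{root}
For each quadratic refinement $q$ there is a square root $R_q$ of $\LL_Y$, unique up to isomorphism, such that for every loop $\gamma$ in $\MM_Y$ and every splitting $\Xi$ over it,
\begin{equation}\label{Rq}
w(\gamma^*R_q,\Xi|_\Delta)=q(\kappa\gamma)+\deg\Xi\in\Z_2 .
\end{equation}
It is compatible with direct sums: on $\MM_Y\times\MM_Y$ there is an isomorphism of square roots
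\[ R_q(E\oplus F)\cong R_q(E)\otimes R_q(F)\otimes\Theta_Y(E,F). \]
\end{theorem}
\begin{proof}
By Lemma \ref{split}, $c_1(\LL_Y)$ mod $2$ vanishes on every finite complex mapping to $\MM_Y$. So it vanishes, and $\LL_Y$ has a square root $R$. By the same lemma,
\[ q_R(\gamma)=w(\gamma^*R,\Xi|_\Delta)+\deg\Xi\in\Z_2 \]
does not depend on the splitting over $\gamma$.

If $\Xi$ is a splitting over any $\Gamma$, then $b(\gamma,\delta)=\deg(\gamma\times\delta)^*\Xi$ is a bilinear form on $H_1(\Gamma)$. By \eqref{deg}, $b(\gamma,\delta)-b(\delta,\gamma)=\chi_Y(\kappa\gamma,\kappa\delta)$. On loops in $\Gamma$, the function $q_R$ is the sum of $b(\gamma,\gamma)$ and a linear function. Taking $\Gamma$ to be a cylinder shows that $q_R$ is homotopy invariant. Taking a wedge of two circles shows that
\[ q_R(\gamma\delta)=q_R(\gamma)+q_R(\delta)+\chi_Y(\kappa\gamma,\kappa\delta). \]
So $q_R-q\circ\kappa$ is a class in $H^1(\MM_Y,\Z_2)$. Twisting $R$ by this class gives $R_q$, and no other twist satisfies \eqref{Rq}.

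Let $(\gamma_1,\gamma_2)$ be a loop in $\MM_Y\times\MM_Y$, with splittings $\Xi_i$ over $\gamma_i$. Then $\Xi=\Xi_1\otimes\Xi_2\otimes(\gamma_1\times\gamma_2)^*\Theta_Y$ is a splitting over $\gamma_1\oplus\gamma_2$. By \eqref{Rq}, the two square roots in the statement differ from $\Xi|_\Delta$ by
\[ q(\kappa\gamma_1+\kappa\gamma_2)+\deg\Xi\qquad\text{and}\qquad\textstyle\sum_i\big(q(\kappa\gamma_i)+\deg\Xi_i\big) \]
respectively. These are equal by \eqref{deg}.
\end{proof}

\section{Orientability for the relative case}
\subsection{The obstruction}
Through $\alpha$, the line bundle $\LL_X$ is a square root of $r^*\LL_Y$. A square root $R$ orients $r$ exactly when $w(r^*R,\LL_X)=0$.

\begin{theorem}\label{formula}
For every quadratic refinement $q$ and every $\gamma\in H_1(\MM_X,\Z)$,
\begin{equation}\label{main}
\langle w(r^*R_q,\LL_X),\gamma\rangle=q(\kappa\gamma|_Y)+\chi_X(\kappa\gamma,\kappa\gamma)\in\Z_2 .
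\end{equation}
Let $\mathcal M_X\subseteq\MM_X$ and $\mathcal M_Y\subseteq\MM_Y$ be open substacks with $r(\mathcal M_X)\subseteq\mathcal M_Y$. Then $r:\mathcal M_X\to\mathcal M_Y$ has a relative orientation if and only if $\chi_X(\kappa\gamma,\kappa\gamma)$ is even for all $\gamma\in H_1(\mathcal M_X,\Z)$ with $r_*\gamma\in2H_1(\mathcal M_Y,\Z)$.
\end{theorem}
\begin{proof}
The right side of \eqref{main} is additive in $\gamma$ by Lemma \ref{seifert}, so we may take $\gamma$ to be a loop. By Lemma \ref{serre}, $(\gamma\times\gamma)^*\Theta_X$ is a splitting over $r\gamma$. It restricts to $\gamma^*\LL_X$ on the diagonal, so \eqref{main} follows from \eqref{deg} and \eqref{Rq}.

The square roots on $\mathcal M_Y$ are the twists of $R_q$ by $H^1(\mathcal M_Y,\Z_2)$. So a relative orientation exists if and only if the class \eqref{main} lies in $r^*H^1(\mathcal M_Y,\Z_2)$. This means that it vanishes on all $\gamma$ with $r_*\gamma$ divisible by $2$, and for these $q(\kappa\gamma|_Y)=0$.
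\end{proof}

\begin{remark}
A stack of simple sheaves is a $\C^*$-gerbe over its coarse moduli space. Scalars act trivially on determinant lines, hence on their square roots. So relative orientations on such stacks are the same as relative orientations on the coarse spaces used in \cite{cl}.
\end{remark}

\subsection{Vanishing of the obstruction}
\begin{definition}
The pair $(X,Y)$ is \emph{even} if $\chi_X(x,x)$ is even for all $x\in K^{-1}(X)$ with $x|_Y\in2K^{-1}(Y)$. A quadratic refinement $q$ is \emph{adapted} to $X$ if $q(x|_Y)\equiv\chi_X(x,x)$ for all $x\in K^{-1}(X)$.
\end{definition}

\begin{lemma}\label{adapted}
An even pair has an adapted quadratic refinement.
\end{lemma}
\begin{proof}
For any refinement $q_0$, the function $\lambda(x)=q_0(x|_Y)+\chi_X(x,x)\in\Z_2$ is additive. By evenness it factors through the image of $K^{-1}(X)$ in $K^{-1}(Y)/2$. Extend it linearly to $K^{-1}(Y)/2$ and add it to $q_0$.
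\end{proof}

\begin{theorem}\label{even}
Under each hypothesis of Theorem \ref{A} the pair $(X,Y)$ is even. Consequently an adapted $q$ exists, and $R_q$ orients $r:\MM_X\to\MM_Y$.
\end{theorem}
\begin{proof}
The second sentence follows from Lemma \ref{adapted} and \eqref{main}. For the first, fix $x\in K^{-1}(X)$ with $x|_Y=2y$.

(1) Put $U=X\setminus Y$. If $X$ is Fano then $U$ is affine, so $H^j(X,Y;\Z_2)=H_{2n-j}(U,\Z_2)=0$ for $j<n$. It therefore suffices to use the more general hypothesis. Triangulate $(X,Y)$. The reduction of $x$ lifts to $K^{-1}(X,Y;\Z_2)$. In the Atiyah-Hirzebruch spectral sequence only the groups $H^j(X,Y;\Z_2)$ with $j$ odd contribute to this group, and they vanish for $j\leq n$. So $x$ mod $2$ vanishes on the $n$-skeleton $X^{(n)}$. The same holds for $x^\vee$.

Complex $K$-theory with $\Z_2$ coefficients has a product compatible with reduction \cite{at}. A cellular approximation of the diagonal of $X$ lands in $X^{(n)}\times X\cup X\times X^{(n)}$, so $x^\vee\cdot x$ vanishes mod $2$. Hence $x_1^\vee x_2$ is divisible by $2$ in $K(\T\times X)$, and $\chi_X(x,x)$ is even.

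(2) Write $x=[E]-2m$ with $E$ a bundle of large rank $2m$ on $S^1\times X$. In the stable range we have $E|_{S^1\times Y}\cong F\otimes\C^2$, where $y=[F]-m$. Regard $\T$ as the elliptic curve $\C/\Z[i]$, on which $\sigma$ is anti-holomorphic. The bundle $\overline E_1\otimes E_2$ has the Real structure $\bar u\otimes v\mapsto\bar v\otimes u$ over $\sigma$. So the family index of $\bar\partial$ along $\T$ is a class $\nu(E)\in KO(X)$ \cite{as5}, and
\[ \chi_X(x,x)=\int_X\ch(\nu(E)\otimes\C)\td(X),\qquad\nu(E)|_Y=4\nu(F). \]
Thus $\nu(E)$ mod $2$ lifts to $KO(X,Y;\Z_2)=KO_c(U;\Z_2)$. The manifold $U$ has an $SU(n)$-structure, so its $K$-orientation is the complexification of a $KO$-orientation. Therefore $\chi_X(x,x)$ mod $2$ lies in the image of
\[ \pi_{2n}(KO;\Z_2)\to\pi_{2n}(KU;\Z_2)=\Z_2 . \]
As $2n\equiv4\pmod8$, we have $\pi_{2n-1}KO=0$, and $\pi_{2n}KO\to\pi_{2n}KU$ is multiplication by $2$. So this image is zero.

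(3) Decompose $x=x'+x''$ by the natural splitting $K^{-1}(X)=H^1(X,\Z)\oplus[X,SU]$. Both summands are divisible by $2$ on $Y$. By Lemma \ref{seifert}, $\chi_X(x,x)\equiv\chi_X(x',x')+\chi_X(x'',x'')$. The first term vanishes, since a class of degree one has square zero.

Let $\theta$ generate $H^1(S^1)$, and write $c_2(x'')=\theta a$ and $c_3(x'')=\theta b$. Then $a|_Y$ is divisible by $2$, and $b\equiv Sq^2a$ by the Wu formula. From $\ch(x'')=-\theta a+\frac12\theta b+\cdots$ we get $\chi_X(x'',x'')=\pm\int_Xa\cup b$, which is even by hypothesis.
\end{proof}

For $Y=\emptyset$, case (3) recovers the existence of orientations under $(*)$ proved in \cite{ju2}.

\section{Orientability for degenerations}
\subsection{Expansions}
Let $(B,0)$ be a smooth pointed curve with an \'etale coordinate $t$ vanishing only at $0$. Let $\XX\to B$ be a projective \emph{simple degeneration} of even relative dimension $n$. This means that $\XX$ is smooth, the fibers over $B\setminus0$ are smooth, and $X_0=X_+\cup_DX_-$ is a transverse union of two smooth divisors. We assume given a divisor $Y\times B\subset\XX$ disjoint from $D$, with $Y$ smooth or empty, and a trivialization of $\omega_{\XX/B}(Y\times B)$. When $Y=\emptyset$ the degeneration is called \emph{Calabi-Yau}.

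An \emph{expansion} of $X_0$ is obtained by inserting a chain of $\PP^1$-bundles over $D$ between $X_+$ and $X_-$. We recall Li's families \cite{li,lw} in toric terms, in a form that allows products.

Let $P=[k_1]\times\cdots\times[k_m]$, where $[k]=\{0<\cdots<k\}$. Map each $\A^{k_i+1}$ to $\A^1$ by the product of its coordinates. Their fiber product over $\A^1$ is the affine toric variety of the cone over a product of simplices. The chains in $P$ form a regular unimodular triangulation of this product, which defines a smooth toric variety $T_P\to\A^1$. In particular $T_{[k]}=\A^{k+1}$. The divisors $X_\pm$ define a smooth map $\XX\to[T_{[1]}/\C^*]$, where $\C^*$ has weights $(1,-1)$. Put
\[ \XX_P=\XX\times_{[T_{[1]}/\C^*]}[T_{[1]\times P}/\C^*]\longrightarrow B\times_{\A^1}T_P . \]
For $P=[k]$ this is Li's family $\XX[k]$. In general it is $\XX[l]$ over the chart of each maximal chain $[l]\subset P$. So it is flat and projective, and its relative dualizing sheaf is pulled back from $\XX$. Its fibers are fibers of $\XX$ over $t\neq0$, and expansions over $t=0$. Projections of $P$ to its factors, and order preserving surjections $[k]\to[k-1]$, induce maps of these families. On fibers they contract some of the $\PP^1$-bundles.

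Such a contraction $c$ satisfies $Rc_*\OO=\OO$ and $Rc_*\OO(-Y)=\OO(-Y)$, and it preserves traces. Hence
\begin{equation}\label{contr}
\text{$c^*$ preserves the triangle \eqref{triangle}, its Serre pairings, and $\alpha$.}
\end{equation}

The stack of expansions of $X_0$ is covered by the loci $\{t=0\}\subset\A^{k+1}$. Isomorphisms between fibers are generated by the torus $\{\lambda\in(\C^*)^{k+1}:\prod\lambda_i=1\}$ and by order preserving relabellings of the vanishing coordinates. Let $\MM_0$ be the stack of pairs $(W,E)$, with $W$ an expansion and $E$ a perfect complex on $W$. It has a determinant line bundle $\LL$, a restriction morphism $r:\MM_0\to\MM_Y$, and an isomorphism $\alpha:\LL^{\otimes2}\cong r^*\LL_Y$.

\subsection{The orientability result}
Complexes on an expansion need not deform to the smooth fibers. Nevertheless these fibers control their orientations.

\begin{theorem}\label{degen}
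Suppose that $q$ is adapted to the fiber $X_u$ for all small real $u>0$. Then $R_q$ orients $r:\MM_0\to\MM_Y$.
\end{theorem}
\begin{proof}
We show that $w=w(r^*R_q,\LL)$ vanishes on an arbitrary loop.

\emph{Step 1: moving the loop over the non-negative orthant.} Cut the loop into finitely many semi-algebraic paths, each lying in a family over some $\{t=0\}\subset\A^{k+1}$. By adding coordinates equal to $1$ we can use a single $k$. Subdivide so that on the interior of each path every coordinate is either identically zero or nowhere zero. The phases of the non-zero coordinates extend continuously to the end points, and at least one coordinate is identically zero. So a path in the torus makes all coordinates real and non-negative, without changing the path in $\MM_0$.

Consecutive end points are now related by an isomorphism of pairs $(W,E)$. We realize each generating isomorphism by a path over the non-negative orthant. If $I\neq\emptyset$ is the set of vanishing coordinates, the torus elements with $\lambda_i>0$ for $i\notin I$ form a connected group, and we use a path in this group. A relabelling is a composite of moves
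\[ (\ldots,0,1,\ldots)\rightsquigarrow(\ldots,0,0,\ldots)\rightsquigarrow(\ldots,1,0,\ldots) \]
and their inverses. Such a path lies in one fiber of the map $T_{[k]}\to T_{[k-1]}$ which multiplies two adjacent coordinates. Along it we pull $E$ back from the corresponding fiber of $\XX[k-1]$. By \eqref{contr}, inserting these paths does not change the value of $w$.

Gluing the parameter schemes as in \S\ref{stacks}, we obtain an affine scheme $S\to\{t=0\}\subset\A^{k+1}$, a perfect complex $E$ on the induced family, and a semi-algebraic loop $\gamma$ in $S$. Its image $a:S^1\to\A^{k+1}$ lies in $\mathbb R_{\geq0}^{k+1}$.

\emph{Step 2: common expansions.} Put $P=[k]\times[k]$ and consider the map on non-negative real points
\[ \rho:(T_P)_{\geq0}\to(\A^{k+1}\times_{\A^1}\A^{k+1})_{\geq0}. \]
Both spaces are topological manifolds with boundary \cite[Chapter 4]{fulton}. The map $\rho$ is proper and identifies their interiors. For the inclusion $j$ of the interior of such a manifold we have $Rj_*\Z=\Z$. Hence $R\rho_*\Z=\Z$, so the fibers of $\rho$ are acyclic.

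For $0\leq u\leq\epsilon$, let $a_u(s)$ be obtained by adding to all coordinates of $a(s)$ the unique non-negative number which makes their product equal to $u$. This depends continuously on $(s,u)$, and $a_0=a$. Pulling $\rho$ back by $(s,s',u)\mapsto(a_u(s),a_u(s'))$ gives a compact semi-algebraic set
\[ p:\Omega\to\T\times[0,\epsilon], \]
with slices $\Omega_u$. The map $p$ is $\sigma$-equivariant with acyclic fibers. So $\Omega$ and each $\Omega_u$ have the cohomology of $\T$, and line bundles on them have degrees. The diagonal $[k]\to P$ gives a $\sigma$-fixed section of $\Omega_0\to\T$ over $\Delta$.

The space $\Omega_0$ maps to the scheme $S_2=(S\times S)\times_{\A^{k+1}\times_{\A^1}\A^{k+1}}T_P$. The two contractions $\XX_P\to\XX[k]$ give complexes $E_1,E_2$ on the family induced by $\XX_P$ over $S_2$. Let $\Theta=\det\RHom(E_1,E_2)$, pulled back to $\Omega_0$. On the fixed section it is $\gamma^*\LL$. By Lemma \ref{serre}, $\Theta\otimes\sigma^*\Theta\cong p^*(r\gamma\times r\gamma)^*\Theta_Y$, compatibly with the exchange of factors. Here the constant is again $1$, because $\Omega_0$ is connected and has fixed points.

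Choose a splitting $\Xi$ over $r\gamma$. Lemma \ref{real} for $\Theta\otimes p^*\Xi^{-1}$ gives $w(\gamma^*\LL,\Xi|_\Delta)\equiv\deg\Theta-\deg\Xi$. With \eqref{Rq}, we obtain
\begin{equation}\label{step2}
\langle w,\gamma\rangle=q(\kappa(r\gamma))+\deg\Theta .
\end{equation}

\emph{Step 3: computing the degree on a smooth fiber.} Pull $\XX[k]$ back to $S^1\times[0,\epsilon]$ by $(s,u)\mapsto a_u(s)$. The complex $E$ defines a topological $K$-class on the part over $u=0$. After shrinking $\epsilon$, it extends to a class $e$ on the whole of this compact space, by continuity of $K$-theory. The part over $u=\epsilon$ is $S^1\times X_\epsilon$, where $e$ has a component $x\in K^{-1}(X_\epsilon)$. Restricting $e$ to $S^1\times[0,\epsilon]\times Y$ shows that $x|_Y=\kappa(r\gamma)$.

Let $f$ be the pull-back of the family $\XX_P$ to $\Omega$, and let $e_1,e_2$ be the two pull-backs of $e$ to its total space. By \S\ref{RR}, the line bundle $\det f_!(e_1^\vee e_2)$ on $\Omega$ restricts to $\Theta$ on $\Omega_0$. On $\Omega_\epsilon=\T$ it has degree $\chi_{X_\epsilon}(x,x)$. The two degrees agree, so \eqref{step2} becomes
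\[ \langle w,\gamma\rangle=q(x|_Y)+\chi_{X_\epsilon}(x,x)=0. \qedhere\]
\end{proof}

\subsection{Relations with the gluing formula}
\begin{corollary}\label{pairs}
Let $Y\subset X$ be a smooth anti-canonical divisor and let $q$ be adapted to $X$. Then $R_q$ orients the restriction morphism from the stack of perfect complexes on expanded pairs of $(X,Y)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{degen} to $\XX=Bl_{Y\times0}(X\times\A^1)$, with the proper transform of $Y\times\A^1$ as its divisor. Here $X_+=X$, and $X_-$ is a $\PP^1$-bundle over $Y$. If $W$ is an expanded pair, then $W\cup_YX_-$ is an expansion of $X_0$ which contracts to $W$. Pull-back along this contraction maps our stack to $\MM_0$. It preserves $r$, $\LL$ and $\alpha$, for the same reason as in \eqref{contr}.
\end{proof}

\begin{corollary}\label{family}
Let $\XX\to B$ be a Calabi-Yau simple degeneration whose smooth fiber satisfies one of the hypotheses of Theorem \ref{B}. Then $\MM_0$ is orientable. Each Li-Wu Hilbert stack with fixed Hilbert polynomial is orientable over a disc around $0\in B$.
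\end{corollary}
\begin{proof}
If $H_{odd}(X_u,\Z)=0$, then Poincar\'e duality and universal coefficients give $H^{odd}(X_u,\Z_2)=0$. So in each case $(X_u,\emptyset)$ is even by Theorem \ref{even}, and Theorem \ref{degen} applies. For $Y=\emptyset$ a relative orientation is an orientation in the usual sense.

The ideal sheaves in a Li-Wu Hilbert stack are normal to the double divisors, hence perfect. So the orientation double cover is trivial on the fiber over $0$. The stack is a proper Deligne-Mumford stack over $B$ \cite{lw}, so a section extends over a disc by proper base change. The same holds for trace-free determinants, which differ by a factor pulled back from the disc.
\end{proof}

\begin{proposition}\label{common}
If the smooth fiber of a Calabi-Yau simple degeneration has $H_{odd}(X_u,\Z)=0$, then some quadratic refinement on $K^{-1}(D)$ is adapted to both $X_+$ and $X_-$.
\end{proposition}
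\begin{proof}
Suppose that $x_\pm\in K^{-1}(X_\pm)$ agree in $K^{-1}(D)/2$. By Mayer-Vietoris their reductions glue to $z\in K^{-1}(X_0;\Z_2)$, and those of $x_\pm^\vee$ glue to a class $z'$. Extend both over the part of $\XX$ lying over $[0,\epsilon]$. Since $K^{-1}(X_\epsilon;\Z_2)=0$, the fiberwise push-forward of $z'z$ vanishes. On $X_0$ this push-forward is the pairing with the $K$-homology class $[\OO_{X_0}]=[\OO_{X_+}]+[\OO_{X_-}]-[\OO_D]$. As $\chi_D$ is alternating, we get
\[ \chi_{X_+}(x_+,x_+)\equiv\chi_{X_-}(x_-,x_-)\pmod2 . \]
Define $\lambda_\pm$ from a refinement $q_0$ as in Lemma \ref{adapted}. We have shown that $\lambda_++\lambda_-$ vanishes on the kernel of $K^{-1}(X_+)\oplus K^{-1}(X_-)\to K^{-1}(D)/2$. So it comes from a linear function on $K^{-1}(D)/2$, which we add to $q_0$.
\end{proof}

Together with Corollary \ref{pairs}, this completes the proofs of Theorems \ref{A} and \ref{B}.

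\section{Non-orientability in dimensions $4k$}
\subsection{A log Calabi-Yau 4-fold}
Let $C=\C/\Z[i]$, let $\mathcal P$ be the normalized Poincar\'e bundle on $C\times C$, and put $N=(1\times i)^*\mathcal P$. The Rosati adjoint of $i$ is $-i$, so $\sigma^*N\cong N^{-1}$. The map $\pi:C\times C\to\Sigma=\mathrm{Sym}^2C$ is a ramified double cover, so $\pi^*$ is injective on Picard groups. Hence the norm of $N$ is trivial.

The norm is therefore a quadratic form $Q:\VV\to\OO_\Sigma$ on the rank two bundle $\VV=\pi_*N$, and $\det\VV\cong\det\pi_*\OO\cong K_\Sigma$. Locally $Q=x^2-by^2$, where $b=0$ is the smooth branch curve. The scheme of isotropic lines in $\VV$ is $C\times C$, with tautological line bundle
\[ \ell=\ker(\pi^*\VV\to N)\cong N^{-1}(-\Delta). \]

Take an elliptic curve $F$, a line bundle $L$ of degree two on $F$, and a section $f$ of $L^2$ with divisor $3z_0+z_1$, where $z_0\neq z_1$. In the bundle of lines over $\Sigma\times F$, consider
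\[ X'=\{[v:u]\;:\;Q(v)=fu^2\}\subset\PP(\VV\oplus L^{-1}),\qquad Y=X'\cap\{u=0\}\cong C\times C\times F. \]
By adjunction $K_{X'}\cong\OO(-1)\otimes L\cong\OO(-Y)$. On the total space of $\VV$, the differential $dQ$ vanishes only along the zero section. So $X'$ is singular only along the surface $\{v=0,\ z=z_0\}\cong\Sigma$, where it has the local equation $x^2-by^2=z^3$.

Let $X$ be the blow-up of $X'$ along this surface. Its three charts
\[ x^2-by^2=z,\qquad x^2-b=yz^3,\qquad1-by^2=xz^3 \]
are smooth along the exceptional divisor. The center has codimension three in the ambient space, and $X'$ has multiplicity two along it, so the blow-up is crepant. Thus $X$ is a projective 4-fold with the smooth connected anti-canonical divisor $Y$.

The exceptional divisor is $G=\{Q(v)=0\}\subset\PP(\VV\oplus\OO_\Sigma)$, and it is disjoint from $Y$. Its normalization is the $\PP^1$-bundle $\widetilde G=\PP(\ell\oplus\OO)$ over $C\times C$. For $s\in C$, the map $\pi$ embeds $\{s\}\times C$ as a curve $C_s\subset\Sigma$. So the part of $\widetilde G$ over $\{s\}\times C$ embeds as a smooth ruled surface $Z_s\subset X$.

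\begin{lemma}\label{hilb}
The surfaces $Z_s$ form a connected component of the Hilbert scheme of $X$.
\end{lemma}
\begin{proof}
Varying $s$ gives a section $\eta$ of the normal bundle $N_{Z_s/X}$. It vanishes only where $\widetilde G\to X$ is not an immersion, which can happen only over the diagonal. There, omitting a coordinate along the diagonal, the map is $(\beta,[y:z])\mapsto(\beta^2,[-\beta y:y:z])$. So $\eta$ vanishes only at the point $\beta=y=0$.

Since $K_X$ is trivial on $G$, we have $\det N_{Z_s/X}=K_{Z_s}$. Hence the quotient by $\eta$ has degree $-2$ on a general ruling. Every section of $N_{Z_s/X}$ is therefore $\eta$ times a function which is regular away from one point, hence constant. So the Hilbert scheme has one dimensional tangent spaces along the complete curve $\{Z_s\}_{s\in C}$, and this curve is open and closed.
\end{proof}

\begin{lemma}\label{odd}
Let $\gamma$ be the loop $\mathbb R/\Z\subset C$. The line bundle $\det\RHom(I_{Z_s},I_{Z_t})$ on $C\times C$ has degree $\pm1$ on $\gamma\times\gamma$.
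\end{lemma}
\begin{proof}
Line bundles pulled back from one factor have degree zero on $\gamma\times\gamma$. So we may replace the ideal sheaves by $\OO_{Z_s}$ and $\OO_{Z_t}$.

For $s\neq t$, the curves $C_s$ and $C_t$ meet transversally in one point. The rulings of $Z_s$ and $Z_t$ over it meet only at the vertex $[0:1]$. By the first chart, a neighbourhood in $X$ of the section of vertices is a neighbourhood of the zero section in $\VV$. There the two surfaces have tangent spaces $TC_s\oplus\ell_{(s,t)}$ and $TC_t\oplus\ell_{(t,s)}$, so they meet transversally. The Koszul resolution gives, in families over $C\times C\setminus\Delta$,
\[ \RHom(\OO_{Z_s},\OO_{Z_t})\cong\det N_{Z_s/X}|_{Z_s\cap Z_t}[-2]\cong TC_t\otimes\ell_{(t,s)}[-2]. \]
As $TC$ is trivial, our line bundle agrees with $\sigma^*\ell$ off the diagonal. So it is $N(m\Delta)$ for some integer $m$.

The bundle $\OO(\Delta)$ is $\sigma$-invariant and $\sigma$ reverses the orientation of $\gamma\times\gamma$, so it has degree zero there. The degree of $N$ is, up to sign, the intersection number $\gamma\cdot i\gamma=1$.
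\end{proof}

\subsection{The counterexample}
\begin{theorem}\label{counter}
The sheaves $I_{Z_s}\otimes A$, with $s\in C$ and $A\in\Pic^0(X)$, form a projective connected component $\mathcal M_X$ of the moduli space of stable sheaves on $X$. The restriction morphism $\mathcal M_X\to\Pic^0(Y)$ has no relative orientation.

The same holds for $(X\times H,Y\times H)$ and the subvarieties $Z_s\times H$, where $H$ is the Hilbert scheme of $2k-2$ points on a projective K3 surface.
\end{theorem}
\begin{proof}
A torsion-free sheaf of rank one is stable, and is uniquely of the form $I_Z\otimes A$ with $Z$ of codimension at least two. For fixed Chern classes, $(Z,A)\mapsto I_Z\otimes A$ is a bijective morphism of projective schemes, hence a homeomorphism. So the first statement follows from Lemma \ref{hilb}.

The restriction of $I_{Z_s}\otimes A$ is $A|_Y$. Thus the loop $\{I_{Z_s}\}_{s\in\gamma}$ has constant restriction. By Lemma \ref{odd} and \eqref{deg}, it satisfies $\chi_X(\kappa\gamma,\kappa\gamma)=\pm1$. Theorem \ref{formula} shows that there is no relative orientation.

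The product $X\times H$ has dimension $4k$. The normal bundle of $Z_s\times H$ still has a one dimensional space of sections. The degree in Lemma \ref{odd} is multiplied by $\chi(\OO_H)=2k-1$, which is odd.
\end{proof}

\section{Appendix}
\subsection{Some basic facts on moduli stacks}\label{stacks}
Square roots of a line bundle form a $\Z_2$-gerbe, and isomorphisms between two of them form a $\Z_2$-torsor. These do not see nilpotents, derived structure or higher automorphisms. So we may describe a moduli stack by its category of families $(S,E)$. Here $S$ is a reduced affine scheme of finite type, and morphisms are maps of schemes with isomorphisms of pull-backs in the derived category.

The topological space of the stack is the homotopy colimit of the spaces $S(\C)$ over this category, formed by the bar construction. The determinant functor \cite{km} gives actual line bundles $\Theta_V$ on the square of this space, and actual isomorphisms $\tau$ and $\phi$. By the Riemann existence theorem, applied to each $S$ and to the $\C^*$-bundles over it, topological square roots and their isomorphisms are the same as algebraic ones.

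Every loop is homotopic to a cyclic chain of semi-algebraic paths in families $(S_i,E_i)$, joined by isomorphisms at their end points. After multiplying by $\A^1$ we can assume that the end points in each $S_i$ are distinct. We can then glue the $S_i$ at these points to an affine scheme $S$. The complexes glue as well, by patching along closed immersions \cite[\S16.2]{lurie}. So every loop comes, up to homotopy, from a single family.

For a loop $\gamma$ in $\MM_V$, this family gives a class in $K(S^1\times V)$, and $\kappa\gamma$ is its component in $K^{-1}(V)$. This defines a homomorphism $\kappa:H_1(\MM_V,\Z)\to K^{-1}(V)$, compatible with restriction and direct sums. Indeed, our space has the same fundamental groupoid as the topological realization of the higher stack, and $\kappa$ is induced by the comparison map from that realization to $Map(V,BU\times\Z)$ (see \cite{blanc,cgj}).

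\subsection{Riemann-Roch in families}\label{RR}
We use the following form of the Riemann-Roch theorem of Baum, Fulton and MacPherson \cite{bfm}, \cite[Part II]{fm}. Let $f:\mathcal W\to T$ be a flat projective morphism of quasi-projective schemes. Then $\OO_{\mathcal W}$ has a class in bivariant topological $K$-theory. For each compact polyhedron $\Omega$ with a continuous map to $T(\C)$, this class gives a push-forward
\[ f_!:K^*(\mathcal W\times_T\Omega)\to K^*(\Omega), \]
also with coefficients, which commutes with base change in $\Omega$. If the map factors through a quasi-projective $T$-scheme $S$, and $E$ is perfect on $\mathcal W\times_TS$, then $f_![E]=[Rf_*E]|_\Omega$.

When $T$ is a point, $f_!$ is the slant product with the $K$-homology class of $\OO_{\mathcal W}$. Such classes are additive in exact sequences of coherent sheaves. If $\mathcal W$ is also a local complete intersection, then $\ch f_!(e)=(\ch(e)\td(\mathcal W))/[\mathcal W]$.

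\subsection{Real line bundles}
\begin{lemma}\label{real}
Let $\Omega$ be a compact polyhedron with an involution $\sigma$. Let $p:\Omega\to\T$ be an equivariant map with acyclic fibers and with a $\sigma$-fixed section over $\Delta$, for example the identity of $\T$. Let $\Lambda$ be a line bundle on $\Omega$ with a trivialization $\psi$ of $\Lambda\otimes\sigma^*\Lambda$ which is invariant under the exchange of factors. Then the double cover $\{v:\psi(v,v)=1\}$ of that section is trivial if and only if $\deg\Lambda$ is even.
\end{lemma}
\begin{proof}
Choose a Hermitian metric $h$ for which $|\psi|=1$. The rule $\psi(v',Jv)=h(v',v)$ defines an anti-linear involution $J$ over $\sigma$. So $\Lambda$ is a Real line bundle, and the double cover consists of its real unit vectors.

By the equivariant exponential sequence, Real line bundles are classified by the Borel cohomology group $H^2_{\Z_2}(\Omega,\Z(1))$, where $\Z(1)$ is the sign representation \cite{kahn}. By the Vietoris-Begle theorem, $p$ induces an isomorphism on this group. So we may assume $\Omega=\T$.

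Take a real section along $\Delta$ with simple zeros, and extend it to a $J$-invariant section with non-degenerate zeros. The zeros off $\Delta$ occur in pairs. The number of zeros on $\Delta$ is, mod $2$, the first Stiefel-Whitney number of the real line bundle.
\end{proof}

\end{document}
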